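\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Pick Interpolation without the Complete Pick Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard Hilbert function spaces in which Pick's interpolation theorem
is known to hold satisfy its matrix-valued version as well. We show that the
two properties are separated by a classical space in its usual norm. The
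Sobolev space $W^{1,2}$ of a circle of length $L$ has the Pick property if
and only if $L\le\pi\sqrt2$, and the complete Pick property if and only if
$L\le L_0$, where $4<L_0<4.1$. For matrices of any fixed size, Pick's
theorem survives for some lengths greater than $L_0$. Finally, for each $t$
we give an explicit rational, rotation invariant kernel on the disk, defining
an equivalent norm on $H^2$, for which Pick's theorem holds for matrices with
at most $t$ columns and fails for all others.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hilbert space of functions on a set $X$ with reproducing kernel
$k$, and write $k_y=k(\cdot,y)$. Throughout, $k$ is assumed to have no zeros
and the functions $k_y$ to be linearly independent. Let $M_{s\times t}$
denote the complex matrices with $s$ rows and $t$ columns. A function
$\Phi:X\to M_{s\times t}$ multiplies $H\otimes\C^t$ contractively into
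$H\otimes\C^s$ exactly when its \emph{Pick matrix}
\begin{equation}\label{eq:pick}
 \Big((I-\Phi(x)\Phi(y)^*)\,k(x,y)\Big)_{x,y\in F}
\end{equation}
is positive semidefinite for every finite set $F\subseteq X$.

The space, or its kernel, has the \emph{$M_{s\times t}$ Pick property} if
every function $\Phi:F\to M_{s\times t}$ on a finite set for which
\eqref{eq:pick} is positive semidefinite extends to a contractive multiplier.
The case $s=t=1$ is the \emph{Pick property}. The \emph{complete Pick
property} is the $M_{s\times t}$ Pick property for all $s$ and $t$. Padding
with zeros shows that the property for one size implies it for all smaller
sizes.

For $L>0$, let $W_L$ be the Sobolev space of absolutely continuous functions
on the circle $\R/L\Z$ with
\[
 \|f\|^2=\int_0^L\big(|f|^2+|f'|^2\big)\,dx<\infty .
\]
Our main result determines when $W_L$ has each of the two properties.

\begin{theorem}\label{thm:main}
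There is a number $L_0$, with $4<L_0<4.1$, such that
\begin{enumerate}[(i)]
\item $W_L$ has the complete Pick property if and only if $L\le L_0$;
\item for each $t$ there is an $L_t>L_0$ such that $W_L$ has the
 $M_{s\times t}$ Pick property for all $s$ whenever $L\le L_t$; and
\item $W_L$ has the Pick property if and only if
 $L\le\pi\sqrt2=4.44\ldots$
\end{enumerate}
In particular, for $L_0<L\le\pi\sqrt2$ the space $W_L$ has the Pick property
but not the complete Pick property.
\end{theorem}

The number $L_0$ is the least positive root of
$\int_0^1\sech(L\tau/2)\cos(2\pi\tau)\,d\tau=0$.

The argument for item (ii) also applies to spaces of analytic functions,
where it identifies the exact matrix size at which Pick's theorem breaks
down.

\begin{theorem}\label{thm:disk}
Fix $t\ge1$, put $r=t+1$ and $\varepsilon=1/(25r^2)$, and let
\[
 p(\zeta)=\frac{1}{2r-\varepsilon}
 \Big(\sum_{n=1}^{r}\zeta^n-\varepsilon\zeta^{r+1}
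      +\sum_{n=r+2}^{2r+1}\zeta^n\Big).
\]
Then $k(x,y)=(1-p(x\bar y))^{-1}$ is the reproducing kernel for an equivalent
norm on the Hardy space $H^2$ of the unit disk $\D$. For all $s,t'\ge1$, it
has the $M_{s\times t'}$ Pick property if and only if $t'\le t$.
\end{theorem}

For instance, with $\zeta=x\bar y$, the kernel
\[
 \frac{399}{399-100\zeta-100\zeta^2+\zeta^3-100\zeta^4-100\zeta^5}
\]
satisfies Pick's theorem for scalars and for columns of every length, but not
for rows of length two.

\subsection{Scalar and matrix interpolation}

Pick's theorem and its matrix-valued form say that $H^2$, in its usual norm,
has the complete Pick property. Agler discovered that Pick's theorem holds in
other spaces, among them the Dirichlet space (see \cite{AMbook}) and the
Sobolev space $W^{1,2}$ of an interval \cite{Ag}. Both turn out to have the
complete Pick property. That property was characterized by McCullough
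\cite{M} and Quiggin \cite{Q}. In the form given by Agler and McCarthy, the
result reads as follows.

\begin{theorem}[\cite{M,Q,AM}]\label{thm:MQ}
The kernel $k$ has the complete Pick property if and only if, for every
nonempty finite set $F$, the matrix $(1/k(x,y))_{x,y\in F}$ has exactly one
positive eigenvalue, counting multiplicity.
\end{theorem}

No comparable test is available for the scalar property. Quiggin
\cite{Qthesis} showed that it is strictly weaker, by means of a kernel on a
finite set, and Serra \cite{Se} constructed further examples. These are the
closest predecessors of the present work. They leave the problem of whether
some naturally occurring function space has the Pick property without the
complete Pick property; see \cite{AMbook,Ha} for background.
Theorem~\ref{thm:main} solves this problem, and the example is obtained by
joining the ends of Agler's interval. To our knowledge,
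Theorem~\ref{thm:disk} gives the first example among weighted Hardy spaces,
and the first proof that in this class no finite matrix size implies the
complete Pick property.

The parallel question for spectral sets is whether contractive
representations of a function algebra are completely contractive. The answer
is negative for triply connected domains \cite{AHR,DM}, for the Neil algebra
\cite{DJM} and, by recent work of Mandal and Ray, for the tetrablock
\cite{MR}. Our method has a parallel in the treatment of the Neil algebra by
Dritschel, Jury and McCullough \cite{DJM}. They work with a cone of kernels
on a finite set, generated by scalar contractive functions. Multiplication by
the Szeg\H{o} kernel produces kernels of small rank, and the rank restriction
shows that the kernel of a certain matrix function is outside the cone. A
separating functional then supplies the representation.

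Here the cone is generated by Pick matrices of data with $t$ columns, and
multiplication by $1/k$ exposes the small rank. The additional difficulty is
that the functional cannot be chosen freely. It is dictated by $k$, and it
must be nonnegative on the cones of all finite sets at once. So the rank
restriction has to be converted into an estimate which is independent of the
finite set. The sharp constant in Theorem~\ref{thm:main}(iii) requires a
second argument, based on the isoperimetric inequality in the hyperbolic
plane.

Section~\ref{sec:rep} recalls how the Pick properties are expressed through
representations. The cone and the rank restriction are the subject of
Section~\ref{sec:cone}. Section~\ref{sec:prelim} gathers facts about $W_L$,
and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The proof of
Theorem~\ref{thm:disk}, in Section~\ref{sec:disk}, depends only on
Sections~\ref{sec:rep} and~\ref{sec:cone}.

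\section{Pick kernels and representations}\label{sec:rep}

For $w\in X$, the functions in $H$ which vanish at $w$ form a space with
kernel
\[
 k^w(x,y)=k(x,y)-\frac{k(x,w)k(w,y)}{k(w,w)}.
\]
The following one point extension criterion goes back to Agler and underlies
\cite{M,Q}; see \cite[Chapter~7]{AMbook}. We include the short proof.

\begin{proposition}\label{prop:onepoint}
The kernel $k$ has the $M_{s\times t}$ Pick property if and only if, whenever
$F$ is finite, $w\notin F$ and $\Phi:F\to M_{s\times t}$ has a positive
semidefinite Pick matrix,
\begin{equation}\label{eq:pickw}
 \Big((I-\Phi(x)\Phi(y)^*)\,k^w(x,y)\Big)_{x,y\in F}\succeq0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $K=\operatorname{span}\{k_x:x\in F\}$ and $K'=K+\C k_w$. Extend $\Phi$ by
$\Phi(w)=Z$, and define $R_Z:K'\otimes\C^s\to K'\otimes\C^t$ by
\[
 R_Z(k_x\otimes c)=k_x\otimes\Phi(x)^*c,\qquad x\in F\cup\{w\}.
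\]
The extended Pick matrix is positive semidefinite exactly when
$\|R_Z\|\le1$. Write $R_Z$ as a $2\times2$ block matrix, using
$K'=K\oplus(K'\ominus K)$ in the domain and
$K'=(K'\ominus\C k_w)\oplus\C k_w$ in the range. Only the $(2,2)$ block
depends on $Z$, and it takes every possible value as $Z$ varies. By Parrott's
theorem \cite{P}, some $R_Z$ is a contraction if and only if the first column
and the first row are contractions.

The first column is a contraction exactly when \eqref{eq:pick} is positive
semidefinite. Let $\Pi$ be the projection onto $K'\ominus\C k_w$. The first
row annihilates $k_w\otimes\C^s$ and sends $\Pi k_x\otimes c$ to
$\Pi k_x\otimes\Phi(x)^*c$. Since $\langle\Pi k_y,\Pi k_x\rangle=k^w(x,y)$,
it is a contraction exactly when \eqref{eq:pickw} holds.

Thus the condition is necessary. If it holds, then $\Phi$ can be extended,
one point at a time, to any finite set containing $F$. All values of such
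extensions are contractive matrices, so Tychonoff's theorem provides an
extension to $X$.
\end{proof}

\begin{remark}\label{rem:rep}
The identity map on functions is a unital homomorphism from the multiplier
algebra of $k|_{F\times F}$ to that of $k^w|_{F\times F}$. By
Proposition~\ref{prop:onepoint}, the Pick property says that all these
representations are contractive, and the complete Pick property says that
they are all completely contractive.
\end{remark}

\section{The set of Pick matrices and its cone}\label{sec:cone}

In this section either $X=\D$ and the index $n$ runs over the positive
integers, or $X$ is the unit circle $\T$ and $n$ runs over the nonzero
integers. We assume that
\begin{equation}\label{eq:b}
 \frac1{k(x,y)}=1-\sum_n b_n\,x^n\overline{y^n},
 \qquad b_n\in\R,\quad \sum_n|b_n|<\infty .
\end{equation}
The coordinate function on $X$ is denoted by $z$.

Fix $t$ and a finite set $F\subseteq X$. A \emph{$t$-generator} is a kernel
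on $F$ of the form
\begin{equation}\label{eq:gen}
 \Delta(x,y)=c(x)^*\big(I-\Phi(x)\Phi(y)^*\big)c(y)\,k(x,y),
\end{equation}
where $s$ is arbitrary, $c:F\to\C^s$, and $\Phi:F\to M_{s\times t}$ has a
positive semidefinite Pick matrix. Let $C_{t,F}$ be the convex cone generated
by these kernels. Each $t$-generator is positive semidefinite, and so defines
a seminorm $N=N_\Delta$ on functions on $X$ by
\[
 N(h)^2=\sum_{x,y\in F}h(x)\overline{h(y)}\,\Delta(x,y).
\]

\subsection{The rank restriction}

The negative part of $\Delta/k$ has rank at most $t$, however large $F$ and
$s$ may be. We use this fact in the following form.

\begin{lemma}\label{lem:rank}
Let $N$ be the seminorm of a $t$-generator. Every $(t+1)$-dimensional space
of functions on $X$ contains a nonzero $h$ such that
\begin{equation}\label{eq:rank}
 \sum_n b_nN(z^nh)^2\le N(h)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:b} and \eqref{eq:gen},
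\[
 N(h)^2-\sum_nb_nN(z^nh)^2
 =\Big\|\sum_{y\in F}\overline{h(y)}\,c(y)\Big\|^2
 -\Big\|\sum_{y\in F}\overline{h(y)}\,\Phi(y)^*c(y)\Big\|^2 .
\]
The last vector lies in $\C^t$, so its vanishing amounts to $t$ linear
conditions on $h$.
\end{proof}

\subsection{The separating functional}

For $w\in X$ and a kernel $\Delta$ on $F$, let
\[
 \Lambda_w(\Delta)=\sum_nb_n\sum_{x,y\in F}
 (x^n-w^n)\overline{(y^n-w^n)}\,\Delta(x,y).
\]
This is a linear functional, and its value at a $t$-generator is
$\sum_nb_nN(z^n-w^n)^2$.

\begin{proposition}\label{prop:cone}
If $\Lambda_w\ge0$ on $C_{t,F}$ for every $w\in X$ and every finite set $F$,
then $k$ has the $M_{s\times t}$ Pick property for all $s$.
\end{proposition}

\begin{proof}
Let $B=1-1/k$ and $e(x)=B(x,w)-B(w,w)$. Expanding both sides verifies that
\begin{multline*}
 (1-B(x,w))(1-B(w,y))-(1-B(x,y))(1-B(w,w))\\
 =e(x)\overline{e(y)}
 +(1-B(w,w))\big(B(x,y)-B(x,w)-B(w,y)+B(w,w)\big).
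\end{multline*}
Multiplying by $k(x,w)k(w,y)$ gives
\[
 \frac{k^w(x,y)}{k(x,y)}=k(x,w)k(w,y)
 \Big(e(x)\overline{e(y)}
 +\frac1{k(w,w)}\sum_nb_n(x^n-w^n)\overline{(y^n-w^n)}\Big).
\]
Suppose $\Phi:F\to M_{s\times t}$ has a positive semidefinite Pick matrix and
$c:F\to\C^s$. Let $\Delta$ be the $t$-generator determined by $\Phi$ and the
function $y\mapsto k(w,y)c(y)$. Then
\[
 \sum_{x,y\in F}c(x)^*(I-\Phi(x)\Phi(y)^*)c(y)\,k^w(x,y)
 =N_\Delta(e)^2+\frac{\Lambda_w(\Delta)}{k(w,w)}\ge0 .
\]
Hence \eqref{eq:pickw} holds.
\end{proof}

When every $b_n$ is nonnegative, the hypothesis holds for all $t$ and $k$ has
the complete Pick property. In our examples one or two of the $b_n$ are
negative, and Lemma~\ref{lem:rank} is used to dominate the corresponding
terms of $\Lambda_w$ by the others.

\section{Preliminaries on the Sobolev space}\label{sec:prelim}

\subsection{The reciprocal of the kernel}

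Put $a=L/2$. The kernel of $W_L$ is the Green function of $1-d^2/dx^2$ on the
circle,
\[
 k(x,y)=\frac{\cosh(|x-y|-a)}{2\sinh a},\qquad |x-y|\le L .
\]
Consequently $1/k(x,y)=2\sinh a\sum_{n\in\Z}\gamma_ne^{i\pi n(x-y)/a}$, where
\[
 \gamma_n=\gamma_{-n}=\frac{(-1)^n}{a}\int_0^a\sech u\,\cos(\pi nu/a)\,du .
\]
Each $\gamma_n$ is continuous in $L$, and $\gamma_0>0$. For $n\ge1$ and
$\omega=\pi n/a$, two integrations by parts give
\begin{equation}\label{eq:parts}
 a\omega^2\gamma_n=\int_0^a\sech''(u)\,\big(1-(-1)^n\cos\omega u\big)\,du ,
\end{equation}
so $\gamma_n=O(n^{-2})$. Identify $\R/L\Z$ with $\T$ by
$x\mapsto e^{i\pi x/a}$. Up to a positive constant factor, which does not
affect the Pick properties, $k$ then has the form \eqref{eq:b} with
\[
 b_n=b_n(L)=-\gamma_n/\gamma_0 .
\]

\begin{lemma}\label{lem:signs}
There is an $L_0\in(4,4.1)$ such that, for $0<L\le\pi\sqrt2$, the coefficient
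$\gamma_2$ has the sign of $L-L_0$, and $\gamma_n<0$ for all $n\ne0,\pm2$.
\end{lemma}

\begin{proof}
The function $\sech$ is strictly concave on $[0,\log(1+\sqrt2)]$. If $a$ lies
in this interval, \eqref{eq:parts} shows that $\gamma_n<0$ for all $n\ge1$.
So assume that $\log(1+\sqrt2)\le a\le\pi/\sqrt2$.

Use the formula
$\int_0^\infty\sech u\cos\omega u\,du=\frac\pi2\sech\frac{\pi\omega}2$, and
expand $\sech u$ in powers of $e^{-u}$ for $u\ge a$. The result is
\[
 a(1+\omega^2)\gamma_n=(-1)^nA(\omega)-G,
\]
where
\[
 A(\omega)=\frac\pi2(1+\omega^2)\sech\frac{\pi\omega}2,\qquad
 G=2\sum_{l=1,3,5,\dots}(-1)^{(l-1)/2}\,l\,e^{-la}\,
 \frac{1+\omega^2}{l^2+\omega^2}.
\]
Since $3e^{-2a}<1$, the terms of this alternating series decrease in modulus.
Therefore
\begin{equation}\label{eq:G}
 0.2<2e^{-a}-6e^{-3a}\le G\le2e^{-a}.
\end{equation}
For the first inequality, note that $2q-6q^3$ is concave for $q>0$ and
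exceeds $0.2$ at $q=e^{-\pi/\sqrt2}$ and at $q=\sqrt2-1$. Logarithmic
differentiation shows that $A$ is decreasing on $[2,\infty)$, and
$A(4)<17\pi e^{-2\pi}<0.1$. Hence $\gamma_n<0$ if $n$ is odd or if
$\omega\ge4$. As $\omega\ge n\sqrt2$, this covers every case except $n=2$
with $\pi/2<a\le\pi/\sqrt2$.

In that case $\omega=2\pi/a>2$, so $A(\omega)$ is an increasing function of
$a$. We claim that $G$ is decreasing. The factor
\[
 \frac{1+\omega^2}{l^2+\omega^2}=\frac{a^2+4\pi^2}{l^2a^2+4\pi^2}
\]
lies in $(0,1]$, and its logarithmic derivative in $a$ has modulus at most
$2/a<2$. Since $e^{-2a}<1/20$,
\[
 \frac{dG}{da}\le-2e^{-a}\Big(1-\sum_{l=3,5,\dots}l(l+2)\,20^{-(l-1)/2}\Big)<0 .
\]
Thus $A(\omega)-G$ is strictly increasing in $a$. At $a=2$ we have
$A(\omega)<0.246$, while $G>0.255$ by \eqref{eq:G}. At $a=2.05$ we have
$A(\omega)>0.264$, while $G<0.258$. So the only zero lies between these two
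values of $a$.
\end{proof}

\subsection{Multipliers and their maximal vectors}

The space $W_L$ is an algebra containing the constants, so its multipliers
are precisely its elements. For the rest of this section, $\phi\in W_L$ is a
nonconstant function whose multiplication operator $M_\phi$ has norm one.
Then $|\phi|<1$ everywhere. Indeed, if $|\phi(y)|=1$, positivity of the Pick
matrices forces $(1-\phi(x)\overline{\phi(y)})k(x,y)=0$ for all $x$, and
$\phi$ is constant. Let
\[
 Q(f)=\|f\|^2-\|\phi f\|^2\ge0 .
\]
A \emph{maximal vector} for $\phi$ is a nonzero $f$ with $Q(f)=0$, or
equivalently with $M_\phi^*M_\phi f=f$.

\begin{lemma}\label{lem:compact}
Every sequence of unit vectors $f_\nu$ with $Q(f_\nu)\to0$ has a subsequence
converging in norm to a maximal vector. In particular, maximal vectors exist.
\end{lemma}

\begin{proof}
Let $D=I-M_\phi^*M_\phi\succeq0$, so that $Df_\nu\to0$. Pass to a subsequence
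converging weakly to some $f$. Then $Df=0$, and $e_\nu=f_\nu-f$ satisfies
$Q(e_\nu)\to0$. The inclusion of $W_L$ in the continuous functions is
compact, so $e_\nu\to0$ uniformly. From
\[
 \|\phi e_\nu\|\le\|\phi\|_\infty\|e_\nu\|+\|\phi'\|_{L^2}\|e_\nu\|_\infty
\]
we get $Q(e_\nu)\ge(1-\|\phi\|_\infty^2)\|e_\nu\|^2-o(1)$. Hence $e_\nu\to0$
in norm.
\end{proof}

View $\phi$ as a periodic function on $\R$, and set
\[
 \delta=1-|\phi|^2,\qquad v=\frac{|\phi'|}{\delta},\qquad
 \alpha=\frac{\im(\bar\phi\phi')}{\delta},\qquad
 P=\int_0^Lv\,dx,\qquad\Theta=\int_0^L\alpha\,dx .
\]
Thus $P$ is the hyperbolic length of the closed curve $\phi$, and $\Theta$ is
twice the signed area it encloses. The next lemma is the classical hyperbolic
isoperimetric inequality. We give a proof which allows self-intersections.

\begin{lemma}\label{lem:iso}
$P^2\ge\Theta^2+2\pi|\Theta|$.
\end{lemma}

\begin{proof}
Replacing $\phi$ by $(\phi-\lambda)/(1-\bar\lambda\phi)$, with
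$\lambda\in\D$, leaves $v$ unchanged and adds to $\bar\phi\phi'/\delta$ the
derivative of the periodic function $\log(1-\bar\lambda\phi)$. So $P$ and
$\Theta$ are unchanged, and we may assume that $\phi(0)=0$.

Let $\rho=|\phi|$ and $R=\max\rho$. Where $\rho\ne0$ we have
$v^2=(\alpha/\rho)^2+(\rho'/\delta)^2$, and the Cauchy--Schwarz inequality
gives
\[
 |\alpha|+\frac{\sqrt{R^2-\rho^2}}{1-\rho^2}\,|\rho'|\le Rv .
\]
On the set where $\rho=0$ the left side vanishes almost everywhere. Over one
period $\rho$ goes from $0$ to $R$ and back, so integration yields
\[
 RP-|\Theta|\ge2\int_0^R\frac{\sqrt{R^2-\tau^2}}{1-\tau^2}\,d\tau
 =\pi\big(1-\sqrt{1-R^2}\big).
\]
Therefore $|\Theta|+\pi\le RP+\pi\sqrt{1-R^2}\le\sqrt{P^2+\pi^2}$.
\end{proof}

The form $Q$ turns out to be that of a Schr\"odinger operator with magnetic
flux $\Theta$. The link between zeros of ground states and flux $\pi$, used
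in the next proof, is familiar in that setting; see \cite{HHOO}.

\begin{lemma}\label{lem:nozero}
If $L<\pi\sqrt2$, then a maximal vector has no zeros. Consequently it is
unique up to a scalar multiple.
\end{lemma}

\begin{proof}
For $f\in W_L$, let
\[
 g(x)=\sqrt{\delta(x)}\,\exp\Big(-i\int_0^x\alpha\Big)f(x).
\]
The map $f\mapsto g$ is a bijection from $W_L$ onto the space $\mathcal G$ of
functions in $W^{1,2}_{\rm loc}(\R)$ satisfying $g(x+L)=e^{-i\Theta}g(x)$.
Completing the square,
\[
 |f'|^2-|(\phi f)'|^2
 =\delta\Big|f'-\frac{\bar\phi\phi'}{\delta}f\Big|^2
  -\frac{|\phi'|^2}{\delta}|f|^2
 =|g'|^2-v^2|g|^2 .
\]
Hence
\begin{equation}\label{eq:schr}
 Q(f)=\int_0^L\big(|g'|^2+(1-v^2)|g|^2\big)\,dx ,
\end{equation}
and this form is nonnegative on $\mathcal G$. Each of its null vectors
therefore solves
\begin{equation}\label{eq:ode}
 g''=(1-v^2)g
\end{equation}
on $\R$. The coefficient is real and locally integrable, so solutions are
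$C^1$ and are determined by the values of $g$ and $g'$ at one point.

Suppose that $f$ is a maximal vector and $f(x_0)=0$. Then $g'(x_0)\neq0$.
After scaling, $g'(x_0)=1$, so that $g$ is real and has only simple zeros.
Also $g(x_0+L)=0$. We claim that $g$ has no zero $x_1$ in $(x_0,x_0+L)$.
Otherwise, consider the element of $\mathcal G$ equal to $g$ on $[x_0,x_1]$
and to $0$ on $[x_1,x_0+L]$. Integration by parts shows that it is a null
vector of \eqref{eq:schr}. It is then a nonzero solution of \eqref{eq:ode}
vanishing on an interval, which is impossible.

It follows that $e^{-i\Theta}=g'(x_0+L)<0$. Thus $e^{-i\Theta}=-1$ and
$|\Theta|\ge\pi$, and Lemma~\ref{lem:iso} gives $P^2\ge3\pi^2$. Moreover
$e^{i\pi x/L}$ belongs to $\mathcal G$. Substituting it in \eqref{eq:schr},
\[
 0\le\frac{\pi^2}L+L-\int_0^Lv^2\,dx
 \le\frac{\pi^2+L^2-P^2}{L}\le\frac{L^2-2\pi^2}{L},
\]
contrary to hypothesis.

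Finally, given two independent maximal vectors, some nontrivial linear
combination of them would be a maximal vector vanishing at $0$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We treat matrix data first, and then scalar data on short and on long
circles.

\subsection{Matrix data}

Identify the circle with $\T$, and let $u_n=z^n-1$. For
$L_0\le L\le\pi\sqrt2$, Lemma~\ref{lem:signs} says that $b_{\pm2}\le0$ and
that all the other $b_n$ are positive. Fix $t$, and let
\[
 J=\{n\in\Z:\ 0<|n|\le t+8,\ |n|\ne2\}.
\]
For a seminorm $N$, put
\[
 S(N)=\max_{n\in J}N(u_n),\qquad T(N)=\max\{N(u_2),N(u_{-2})\}.
\]

\begin{lemma}\label{lem:uniform}
There is a constant $C$, depending only on $t$, such that $T(N)\le C\,S(N)$
whenever $L_0\le L\le\pi\sqrt2$ and $N$ is the seminorm of a $t$-generator
for $W_L$.
\end{lemma}

\begin{proof}
Suppose not. Since generators can be rescaled, there are lengths
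$L^{(\nu)}$ in this interval and corresponding seminorms $N_\nu$ with
$T(N_\nu)=1$ and $S(N_\nu)\to0$. Let $V$ be the space of Laurent polynomials
$f=\sum_{|n|\le t+8}\hat f(n)z^n$ with $f(1)=0$, equipped with any norm. Each
$f\in V$ satisfies $f=\sum_{n\ne0}\hat f(n)u_n$. Let
\[
 E=\{(z-1)z^5q:\ q\text{ a polynomial of degree at most }t\}\subseteq V .
\]
By Lemma~\ref{lem:rank}, there are unit vectors $h_\nu\in E$ satisfying
\eqref{eq:rank} for $N_\nu$ and $L^{(\nu)}$. The $N_\nu$ are uniformly
bounded on a basis of $V$. Passing to a subsequence, we may assume that they
converge locally uniformly on $V$ to a seminorm $N$, that $h_\nu\to h\ne0$,
and that $L^{(\nu)}\to L^*$.

Now $S(N)=0$ and $T(N)=1$. The null space of $N$ is thus a proper subspace of
$V$ containing $u_n$ for all $n\in J$. So it is annihilated by a functional
of the form
\[
 \eta(f)=\eta_+\hat f(2)+\eta_-\hat f(-2),\qquad(\eta_+,\eta_-)\ne(0,0).
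\]

The exponents occurring in $h$, $z^2h$ and $z^{-2}h$ lie between $3$ and
$t+8$, so $N$ vanishes on these three functions. Let $3\le j\le t+8$. Then
$z^{-j}E\subseteq V$. Discarding nonnegative terms from \eqref{eq:rank}
leaves
\[
 b_{-j}N_\nu(z^{-j}h_\nu)^2\le N_\nu(h_\nu)^2
 +|b_2|\big(N_\nu(z^2h_\nu)^2+N_\nu(z^{-2}h_\nu)^2\big),
\]
with coefficients evaluated at $L^{(\nu)}$. The right side tends to $0$, and
$b_{-j}(L^*)>0$. Hence $N(z^{-j}h)=0$, and so $\eta(z^{-j}h)=0$.

But $\eta(z^{-j}h)$ is the coefficient of $z^j$ in
$(\eta_+z^{-2}+\eta_-z^2)h$. This product is nonzero, and all its exponents
lie between $3$ and $t+8$. We have a contradiction.
\end{proof}

\begin{proposition}\label{prop:matrix}
For each $t$ there is an $L_t>L_0$ such that $W_L$ has the $M_{s\times t}$
Pick property for all $s$ whenever $L_0\le L\le L_t$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:uniform}, for $L_0\le L\le\pi\sqrt2$ every $t$-generator
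satisfies
\[
 \Lambda_1(\Delta)=\sum_nb_nN(u_n)^2
 \ge\Big(\min_{n\in J}b_n(L)-2C^2|b_2(L)|\Big)S(N)^2 .
\]
The expression in parentheses is continuous in $L$. It is positive at $L_0$,
where $b_2$ vanishes, and hence on an interval $[L_0,L_t]$. For such $L$,
rotation invariance gives $\Lambda_w\ge0$ on $C_{t,F}$ for all $w$ and $F$.
Now apply Proposition~\ref{prop:cone}.
\end{proof}

\subsection{Scalar data on short circles}

The use of a maximal vector in the next proof is in the tradition of Sarason
\cite{Sa}.

\begin{proposition}\label{prop:short}
If $L\le\pi\sqrt2$, then $W_L$ has the Pick property.
\end{proposition}

\begin{proof}
Assume first that $L<\pi\sqrt2$. Take scalar data on a finite set $F$ with
positive semidefinite Pick matrix. Constant data extend trivially, so suppose
the data are not constant. By pointwise compactness there is an interpolating
multiplier of least norm. Write it as $\mu\phi$, where $\mu>0$ and
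$\|M_\phi\|=1$. We must show that $\mu\le1$. Let $f$ be a maximal vector for
$\phi$ of norm one.

Let $\chi\in W_L$ vanish on $F$. By minimality, $\|M_{\phi+\tau\chi}\|\ge1$
for $\tau>0$. Choose unit vectors $f_\tau$ with
$\|(\phi+\tau\chi)f_\tau\|^2\ge1-\tau^2$. Expanding,
\[
 0\le Q(f_\tau)\le2\tau\re\langle\chi f_\tau,\phi f_\tau\rangle+O(\tau^2).
\]
By Lemmas~\ref{lem:compact} and~\ref{lem:nozero}, the $f_\tau$ converge to a
unimodular multiple of $f$ along some sequence $\tau\to0$. Dividing by $\tau$
gives $\re\langle\chi f,\phi f\rangle\ge0$. The same holds for all scalar
multiples of $\chi$, so $\langle\chi f,\phi f\rangle=0$.

Since $f$ has no zeros, $1/f\in W_L$, and the products $\chi f$ exhaust the
functions in $W_L$ vanishing on $F$. Therefore $\phi f$ lies in
$K=\operatorname{span}\{k_x:x\in F\}$. Positivity of the Pick matrix says
that $M_{\mu\phi}^*$ is contractive on $K$. Hence
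\[
 \mu=\|\mu f\|=\|M_{\mu\phi}^*(\phi f)\|\le\|\phi f\|=1 .
\]

Now let $L=\pi\sqrt2$, and identify all the circles with $\T$, so that the
kernel depends continuously on the length. Suppose $\phi:F\to\C$ has a
positive semidefinite Pick matrix, $w\notin F$ and $0<\tau<1$. The Pick
matrix of $\tau\phi$ is positive definite, and remains so for slightly
shorter lengths. For those lengths $\tau\phi$ satisfies \eqref{eq:pickw}. Let
the length tend to $\pi\sqrt2$ and then let $\tau\to1$.
Proposition~\ref{prop:onepoint} completes the proof.
\end{proof}

\subsection{Scalar data on long circles}

Let $F$ consist of $d$ points $x_j$ in cyclic order, indexed modulo $d$, and
let $\ell_j$ be the length of the arc from $x_j$ to $x_{j+1}$. For
$f:F\to\C$, write $f_j=f(x_j)$. The extension $\tilde f\in W_L$ of least norm
solves $\tilde f''=\tilde f$ on each arc. Its value at the midpoint of the
$j$th arc is $(f_j+f_{j+1})/(2\cosh(\ell_j/2))$, and its norm $\|f\|_F$ is
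given by
\[
 \|f\|_F^2=\sum_{j=0}^{d-1}
 \frac{(|f_j|^2+|f_{j+1}|^2)\cosh\ell_j-2\re(\bar f_jf_{j+1})}{\sinh\ell_j}.
\]
This is the norm whose reproducing kernel is $k|_{F\times F}$. So
$\phi:F\to\C$ has a positive semidefinite Pick matrix if and only if
$\|\phi f\|_F\le\|f\|_F$ for all $f$.

\begin{lemma}\label{lem:mid}
If $\phi:F\to\C$ extends to a contractive multiplier of $W_L$ and
$\|\phi f\|_F=\|f\|_F$, then for every $j$,
\begin{equation}\label{eq:mid}
 |\phi_jf_j+\phi_{j+1}f_{j+1}|\le|f_j+f_{j+1}| .
\end{equation}
\end{lemma}

\begin{proof}
If $\psi$ is the extension, then
$\|\phi f\|_F\le\|\psi\tilde f\|\le\|\tilde f\|=\|\phi f\|_F$. Hence
$\psi\tilde f$ is the extension of $\phi f$ of least norm. Evaluate at the
midpoint of the $j$th arc and use $|\psi|\le1$.
\end{proof}

\begin{proposition}\label{prop:long}
If $L>\pi\sqrt2$, then $W_L$ does not have the Pick property.
\end{proposition}

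\begin{proof}
Let $d\ge6$ be even, and put
\[
 \theta=\frac\pi d,\qquad
 \rho=\Big(\frac{\sin\theta}{\sin3\theta}\Big)^{1/2}<1,\qquad
 \kappa=\frac{\cos\theta}{\cos2\theta}>1,\qquad
 \phi_j=\rho\,e^{2ij\theta}.
\]
These constants satisfy
$1-\rho^2e^{2i\theta}=(1-\rho^2)\kappa e^{-i\theta}$. The substitution
$g_j=e^{-ij\theta}f_j$ identifies functions on $F$ with sequences
$(g_j)_{j\in\Z}$ such that $g_{j+d}=-g_j$. It gives
$\|f\|_F^2-\|\phi f\|_F^2=(1-\rho^2)q(g)$, where
\[
 q(g)=\sum_{j=0}^{d-1}
 \frac{(|g_j|^2+|g_{j+1}|^2)\cosh\ell_j-2\kappa\re(\bar g_jg_{j+1})}
 {\sinh\ell_j},
\]
and it turns \eqref{eq:mid} into
\begin{equation}\label{eq:midg}
 |g_j|^2+|g_{j+1}|^2+2\kappa\re(\bar g_jg_{j+1})\ge0 .
\end{equation}

The shift on these sequences is unitary, with eigenvalues
$e^{i(2n+1)\theta}$. So for equally spaced points, $q$ is positive definite
provided that
\[
 \cosh(L/d)>\kappa\cos\theta=1+\pi^2d^{-2}+O(d^{-4}).
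\]
Since $L^2>2\pi^2$, we can fix an even $d$ for which this holds.

Now take $\ell_1=\dots=\ell_{d-1}=\ell$ and $\ell_0=L-(d-1)\ell$, and let
$\ell$ decrease from $L/d$ to $0$. If $g_1=\dots=g_d=1$, then
$q(g)\to-\infty$, because $\kappa>1$. Hence for some $\ell$ the form $q$ is
positive semidefinite and singular. Let $F$ be the corresponding set. The
Pick matrix of $\phi$ on $F$ is positive semidefinite.

As $\ell_{-j}=\ell_j$, the form $q$ is invariant under the involution
$(g_j)\mapsto(g_{1-j})$. So it has a nonzero null vector $g$ which is either
odd or even under this involution. In the first case $g_0=-g_1$. In the
second, $g_{d/2}=g_{1-d/2}=-g_{d/2+1}$. Either way, $g_j=-g_{j+1}$ for some
$j$. A null vector satisfies
\[
 (\coth\ell_{n-1}+\coth\ell_n)\,g_n
 =\kappa\Big(\frac{g_{n-1}}{\sinh\ell_{n-1}}+\frac{g_{n+1}}{\sinh\ell_n}\Big),
 \qquad n\in\Z,
\]
so two consecutive entries of $g$ cannot both vanish. For this $j$, the left
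side of \eqref{eq:midg} is $2(1-\kappa)|g_j|^2<0$. By Lemma~\ref{lem:mid},
$\phi$ does not extend to a contractive multiplier.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (iii) consists of Propositions~\ref{prop:short} and~\ref{prop:long}.

If $L\le L_0$, then all $b_n\ge0$ by Lemma~\ref{lem:signs}, and $W_L$ has the
complete Pick property by Proposition~\ref{prop:cone}. Together with
Proposition~\ref{prop:matrix}, this proves (ii).

If $L_0<L\le\pi\sqrt2$, then $\gamma_0$ and $\gamma_2$ are both positive. On
$d$ equally spaced points the matrix $(1/k(x,y))$ is circulant, and its
eigenvalues are positive multiples of the sums
$\sum_{n\equiv j\ (\mathrm{mod}\ d)}\gamma_n$. For large $d$, those with
$j=0$ and $j=2$ are positive. By Theorem~\ref{thm:MQ}, the complete Pick
property fails. For $L>\pi\sqrt2$ it fails by (iii). This proves (i).
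\end{proof}

\begin{remark}
The proof of (ii) is by compactness. It does not determine the best value of
$L_t$, and we do not know this value for $t\ge2$.
\end{remark}

\section{Pick kernels for the Hardy space}\label{sec:disk}

Let $t$, $r$, $\varepsilon$, $p$ and $k$ be as in Theorem~\ref{thm:disk}. Put
$m=r+1$ and $\beta=1/(2r-\varepsilon)$. Then \eqref{eq:b} holds with
$b_m=-\varepsilon\beta$, with $b_n=\beta$ for the other $n\le2r+1$, and with
$b_n=0$ for $n>2r+1$. Note that $p(1)=1$ and $\varepsilon<\beta$.

\subsection{The space}

\begin{lemma}\label{lem:hardy}
The function $k$ is the reproducing kernel for an equivalent norm on $H^2$.
\end{lemma}

\begin{proof}
Write $(1-p(\zeta))^{-1}=\sum_{n\ge0}a_n\zeta^n$, so that $a_0=1$ and
$a_n=\sum_{j=1}^nb_ja_{n-j}$. We show by induction that
$a_n\ge\beta a_{n-1}>0$. For $n<m$ the sum has no negative term. For
$n\ge m$, its only negative term is $-\varepsilon\beta a_{n-m}$, and this is
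outweighed by the term $j=r$, namely $\beta a_{n-m+1}\ge\beta^2a_{n-m}$.
Since $r\ne1$, in both cases the term $j=1$ gives the claim.

For $|\zeta|=1$ we have $1-\re\zeta^m\le m^2(1-\re\zeta)$. Therefore
\[
 \re(1-p(\zeta))=\sum_nb_n(1-\re\zeta^n)
 \ge\beta(1-\varepsilon m^2)(1-\re\zeta).
\]
As $\varepsilon m^2<1$, the minimum principle shows that $\zeta=1$ is the
only zero of $1-p$ in the closed disk. It is simple, since $p'(1)>0$. Hence
$a_n\to1/p'(1)$, and the $a_n$ are bounded above and away from zero. The norm
given by $\sum_n|\hat f(n)|^2/a_n$ is thus equivalent to that of $H^2$, and
its kernel is $k$.
\end{proof}

\subsection{Data with $t$ columns}

\begin{lemma}\label{lem:diskpos}
For every $w\in\D$ and every finite $F\subseteq\D$, the functional
$\Lambda_w$ is nonnegative on $C_{t,F}$.
\end{lemma}

\begin{proof}
Let $N$ be the seminorm of a $t$-generator $\Delta$. Put $u_n=z^n-w^n$ and
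\[
 S=\Big(\sum_{\substack{1\le n\le2r+1\\ n\ne m}}N(u_n)^2\Big)^{1/2},
 \qquad T=N(u_m).
\]
Then $\Lambda_w(\Delta)=\beta(S^2-\varepsilon T^2)$, so we need to show that
$T\le5rS$.

By Lemma~\ref{lem:rank}, some nonzero $h=\sum_{j=1}^rh_ju_j$ satisfies
\eqref{eq:rank}. Normalize it so that $\max_j|h_j|=|h_{j_0}|=1$, and let
$l=m-j_0$. Thus $1\le l\le r$. The identity $z^nu_j=u_{n+j}-w^ju_n$ and the
triangle inequality give
\[
 N(h)\le\sqrt r\,S,\qquad N(z^mh)\le\sqrt r\,S+rT,\qquad
 N(z^lh)\ge T-2rS .
\]
In \eqref{eq:rank}, retain only the terms with indices $l$ and $m$. Since
$1/\beta\le2r$, we obtain
\[
 N(z^lh)\le\sqrt{2r}\,N(h)+\sqrt\varepsilon\,N(z^mh)
 \le\sqrt2\,rS+\frac{S}{5\sqrt r}+\frac T5 .
\]
Hence $\frac45T\le(2+\sqrt2)rS+S/(5\sqrt r)\le4rS$, as required.
\end{proof}

\subsection{Data with $t+1$ columns}

\begin{lemma}\label{lem:diskneg}
The kernel $k$ does not have the $M_{1\times r}$ Pick property.
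\end{lemma}

\begin{proof}
Let $F=\{x:(2x)^m=1\}$. For $x,y\in F$,
\[
 p(x\bar y)=\sum_{j=0}^r\sigma_j(4x\bar y)^j,\qquad
 \sigma_j=\sum_{n\equiv j\ (\mathrm{mod}\ m)}b_n4^{-n}.
\]
Here $\sigma_0=b_m4^{-m}<0$, and $\sigma_1,\dots,\sigma_r$ are positive.
Define a row of length $r$ by
\[
 \Phi(x)=(1-\sigma_0)^{-1/2}
 \big(\sqrt{\sigma_1}\,(2x),\ \dots,\ \sqrt{\sigma_r}\,(2x)^r\big),
 \qquad x\in F.
\]
Then $1-\Phi(x)\Phi(y)^*=(1-p(x\bar y))/(1-\sigma_0)$. So every entry of the
Pick matrix equals $1/(1-\sigma_0)$, and the matrix is positive semidefinite.
On the other hand, at $w=0$ we have $k^w(x,y)=p(x\bar y)k(x,y)$, and
\[
 \sum_{x,y\in F}(1-\Phi(x)\Phi(y)^*)\,k^w(x,y)
 =\frac{m^2\sigma_0}{1-\sigma_0}<0 .
\]
Thus \eqref{eq:pickw} fails, and Proposition~\ref{prop:onepoint} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Lemma~\ref{lem:hardy} identifies the space. By Lemma~\ref{lem:diskpos} and
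Proposition~\ref{prop:cone}, the $M_{s\times t'}$ Pick property holds for all
$s$ when $t'\le t$. When $t'>t$ it would imply the $M_{1\times r}$ Pick
property, which Lemma~\ref{lem:diskneg} excludes.
\end{proof}

\end{document}
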